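\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbf{R}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\ep}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\df}[1]{\textit{#1}}
\DeclareMathOperator{\co}{co}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator*{\argmax}{argmax}

\title[Interchangeable agents]{Constrained Pseudo-market Equilibrium with Interchangeable Agents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a pseudo-market with equal budgets for any polytope of feasible assignments. Two agents face the same prices, and so do not envy each other, whenever swapping their assignments always preserves feasibility. The designer announces a lottery over regimes, and agents buy claims contingent on the regime. For continuous quasi-concave utilities, with no monotonicity assumption, there is a weakly efficient equilibrium. It is fully efficient for a class that includes linear, piecewise-linear concave and strictly quasi-concave utilities. The main theorem of Echenique, Miralles and Zhang is the case of one regime. Full efficiency cannot be obtained for all concave utilities: we give a symmetric problem with three agents in which no efficient assignment is envy-free.
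\end{abstract}

\maketitle

\section{Introduction}

We study efficient and fair assignment under constraints when money cannot be used. \citet{EMZa}, henceforth EMZ, extend the pseudo-market of \citet{HZ}, henceforth HZ, to an arbitrary polytope of feasible assignments by giving each constraint a price. They find a constrained efficient equilibrium. It rules out envy between two agents who have the same individual constraints and the same coefficients in every priced inequality.

This condition is much stronger than symmetry. Call two agents \df{interchangeable} if swapping their bundles in any feasible assignment gives a feasible assignment. All agents can be interchangeable even though the inequalities that describe feasibility mention them by name. The EMZ equilibrium may then produce envy (Example~\ref{ex:room}).

Our main theorem gives equal budgets and equal prices to all interchangeable agents. The idea is to keep the anonymous part of an assignment off the market. Suppose that Ann and Ben have one room, which can go to one of them or be split in half. Whether to split it is a collective decision that favors neither of them. Who gets which space is a private matter, as in HZ. We let the designer announce a lottery over collective decisions, or \df{regimes}, and let agents spend one unit of artificial money on claims contingent on the regime. An equilibrium of this market is envy-free under any lottery. The difficulty is to choose the lottery so that the outcome is efficient among \emph{all} feasible assignments, including those that use other lotteries. Theorem~\ref{thm:main} shows that this can be done. It contains the main theorem of EMZ, and it drops their assumption that utilities are increasing.

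The statement that one would most like is that efficiency and no envy among interchangeable agents are compatible for all the utilities for which EMZ obtain efficiency, the semi-strictly quasi-concave ones. With several regimes our theorem falls short of it: full efficiency requires a regularity condition on satiated agents. Theorem~\ref{thm:impossible} shows that the statement is false, even with concave utilities and a single irregular agent.

\subsection{Motivation}

\subsubsection{Combinatorial assignment} When agents receive bundles of items, a regime is a way of packaging the items, with no names on the packages. Our theorem gives an efficient outcome in which everyone chooses from the same budget set. The number of packagings in use can be kept polynomial (Section~\ref{sec:combinatorial}).

\subsubsection{Floor constraints on undesirable objects} EMZ meet floor constraints by letting demand spill over from other objects, which requires objects to be desirable. Our theorem also covers duties that everyone would rather avoid (Section~\ref{sec:single}).

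\subsection{Related literature} For interchangeable agents, efficient and envy-free assignments were known to exist under expected utility \citep{CT}, and weakly efficient ones under concave utility \citep{EMZb,Vak}. These assignments are found by adjusting welfare weights. The market support given by \citet{EEV} uses personalized prices and incomes. Our contributions are the market with equal prices and budgets, full efficiency beyond expected utility, and weak efficiency beyond concavity. Section~\ref{sec:lit} has the details.

\section{The model}\label{sec:model}

\subsection{Notational conventions}
Write $\co(A)$ for the convex hull of $A$, and $\Delta(A)$ for the probability vectors on a finite set $A$. Polyhedra and polytopes are nonempty and convex. If $P$ is a polyhedron and $x,y\in P$, then
\begin{equation}\label{eq:poly}
x'+\tfrac12(y-x)\in P\quad\text{for all }x'\in P\text{ close enough to }x.
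\end{equation}
Indeed, an inequality that binds at $x$ is weakly relaxed by a move in direction $y-x$, and one that is slack at $x$ is slack at $(x+y)/2$.

Let $Z$ be a polyhedron. A function $u:Z\to\R$ is
\begin{itemize}
\item \df{quasi-concave} if its upper contour sets are convex;
\item \df{semi-strictly quasi-concave} if it is quasi-concave and $u(y)>u(x)$ implies $u((1-\eta)x+\eta y)>u(x)$ for all $\eta\in(0,1)$;
\item \df{strictly quasi-concave} if $u((1-\eta)x+\eta y)>\min\{u(x),u(y)\}$ for all $x\ne y$ and $\eta\in(0,1)$;
\item \df{regular} if it is continuous and semi-strictly quasi-concave and, whenever $u(y)\ge u(x)$, each $x'\in Z$ close enough to $x$ admits $\ep>0$ with $x'+\ep(y-x)\in Z$ and $u(x'+\ep(y-x))\ge u(x')$.
\end{itemize}
A semi-strictly quasi-concave function satisfies
\begin{equation}\label{eq:mix}
u(y)\ge v\ \text{ and }\ u(w)>v\quad\Longrightarrow\quad u((1-\eta)y+\eta w)>v\ \text{ for all }\eta\in(0,1).
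\end{equation}

Regularity says that a harmless direction at one bundle is harmless at nearby bundles. By the next lemma, it holds for linear, piecewise-linear concave and strictly quasi-concave functions.

\begin{lemma}\label{lem:regular}
Let $u(x)=\min_k f_k(A_kx)$, where $k$ ranges over a finite set, $A_k$ is linear, and $f_k$ is continuous and strictly quasi-concave on $A_kZ$. Then $u$ is regular.
\end{lemma}

\begin{proof}
Write $u_k(x)=f_k(A_kx)$. The function $u$ is continuous and quasi-concave. If $u(y)>u(x)$, then each $u_k$ exceeds $u(x)$ on the open segment from $x$ to $y$, whether or not $A_kx=A_ky$. So $u$ is semi-strictly quasi-concave.

Let $u(y)\ge u(x)$ and $\delta=y-x$, and take $x'\in Z$ close to $x$. By \eqref{eq:poly}, $x'+\delta/2\in Z$. We check that $u_k(x'+\ep\delta)\ge u(x')$ for each $k$ and all small $\ep>0$. If $A_k\delta=0$ this is clear. If $u_k(x)>u(x)$, then $u_k(x')>u(x')$, and continuity suffices. Otherwise $A_k\delta\neq0$ and $u_k(y)\ge u_k(x)$, so $u_k(x+\delta/2)>u_k(x)$. Then $u_k(x'+\delta/2)>u_k(x')$, and quasi-concavity suffices.
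\end{proof}

\subsection{The economy and its constraints}
There is a finite set $I$ of $N$ agents. Bundles lie in a polyhedron $Z\subseteq\R^L$, for instance $\R^L_+$, and agent $i$ has utility $u_i:Z\to\R$. The \df{feasible assignments} form a polytope $\C\subseteq Z^I$. With indivisible objects, $\C$ is the convex hull of the feasible deterministic assignments.

Let $x_{i\leftrightarrow j}$ be the assignment obtained from $x$ by swapping $x_i$ and $x_j$. Agents $i$ and $j$ are \df{interchangeable} if $x_{i\leftrightarrow j}\in\C$ for all $x\in\C$. This is an equivalence relation, and $\C$ is invariant under all permutations within its classes.

\subsection{Pre-processing of constraints}
A \df{regime} $s$ consists of
\begin{itemize}
\item for each agent $i$, a polytope $\X_i^s$ of \df{claims} and an affine map $g_i^s:\X_i^s\to Z$, giving the bundle that a claim delivers;
\item a finite set $\Omega^s$ of \df{priced constraints} $c=(a,b)$, each requiring $\sum_i a_i\cdot z_i\le b$.
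\end{itemize}
Let $F^s$ be the set of $z\in\prod_i\X_i^s$ that satisfy the constraints in $\Omega^s$. We require that some $\omega^s\in F^s$ have $\omega^s_i$ in the relative interior of $\X_i^s$ for all $i$. Let $\C^s=\{(g_i^s(z_i))_{i\in I}:z\in F^s\}$.

A \df{decomposition} of $\C$ is a finite set $S$ of regimes with $\C=\co(\bigcup_{s}\C^s)$. Agents $i$ and $j$ are of \df{equal type} in $S$ if, in every regime, $\X_i^s=\X_j^s$, $g_i^s=g_j^s$, and $a_i=a_j$ for all $(a,b)\in\Omega^s$. Agents of equal type are clearly interchangeable. For a suitable decomposition the converse holds.

\begin{proposition}\label{prop:canonical}
Every polytope $\C$ has a decomposition in which any two interchangeable agents are of equal type.
\end{proposition}

\begin{proof}
Let $T(i)$ be the class of agents interchangeable with $i$. Take one vertex $v$ of $\C$ from each orbit of vertices under permutations within classes, and build a regime $s$ from it. There are $N$ positions, and position $k\in I$ delivers the bundle $v_k$. Let $\X_i^s=\Delta(T(i))\subseteq\R^I$ and $g_i^s(\zeta)=\sum_k\zeta_kv_k$. The priced constraints are $\sum_i z_{i,k}\le1$ for $k\in I$.

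The elements of $F^s$ consist of one doubly stochastic matrix per class, and uniform matrices serve as $\omega^s$. By the Birkhoff--von Neumann theorem, $\C^s$ is the convex hull of the orbit of $v$. So the sets $\C^s$ lie in $\C$, and together they contain all its vertices.
\end{proof}

\subsection{Normative properties}
An assignment $x\in\C$ is \df{weakly efficient} if no $y\in\C$ has $u_i(y_i)>u_i(x_i)$ for all $i$. It is \df{efficient} if no $y\in\C$ has $u_i(y_i)\ge u_i(x_i)$ for all $i$, with one inequality strict. Both notions refer to the whole of $\C$. Agent $i$ \df{envies} $j$ at $x$ if $u_i(x_j)>u_i(x_i)$.

\subsection{Equilibrium}
Fix a decomposition $S$. The designer announces a lottery $\la\in\Delta(S)$, and each $c\in\Omega^s$ has a price $p_c^s\ge0$. In regime $s$, agent $i$ faces the price vector $\pi_i^s=\sum_{c=(a,b)\in\Omega^s}p^s_ca_i$. A \df{plan} for $i$ is a list $\zeta\in\prod_s\X_i^s$ of claims. The bundle that it delivers and its cost are
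\[
x_i(\la,\zeta)=\sum_s\la_sg_i^s(\zeta^s),\qquad
\gamma_i(\zeta)=\sum_s\Big(\pi_i^s\cdot\zeta^s-\min_{\xi\in\X_i^s}\pi_i^s\cdot\xi\Big).
\]
So the cheapest claim in each regime is free. Given plans $z=(z_i)_{i\in I}$, write $z^s=(z_i^s)_{i\in I}$. The triple $(\la,z,p)$ is a \df{pseudo-market equilibrium} if
\begin{enumerate}
\item $z_i$ maximizes $u_i(x_i(\la,\zeta))$ over the plans with $\gamma_i(\zeta)\le1$, for all $i$;
\item $z^s\in F^s$ for all $s$;
\item $p_c^s=0$ whenever $c\in\Omega^s$ is slack at $z^s$.
\end{enumerate}
The equilibrium assignment $(x_i(\la,z_i))_{i\in I}$ belongs to $\C$. Agent $i$ is \df{satiated} if no plan, whatever its cost, is better for her than $z_i$ at the lottery $\la$.

\section{Main theorem}

\begin{theorem}\label{thm:main}
Let $S$ be any decomposition of a polytope $\C$, and let utilities be continuous and quasi-concave.
\begin{enumerate}
\item There is a pseudo-market equilibrium whose assignment is weakly efficient.
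\item If utilities are semi-strictly quasi-concave, there is a pseudo-market equilibrium whose assignment is a limit of efficient assignments, and is itself efficient in each of the following cases:
\begin{enumerate}
\item every satiated agent has a regular utility function;
\item there is one regime;
\item there are two agents.
\end{enumerate}
\item In every pseudo-market equilibrium, no agent envies an agent of equal type.
\end{enumerate}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The theorem does not say that all equilibria are efficient, since the lottery must be chosen well. With the decomposition of Proposition~\ref{prop:canonical}, it gives a result that does not mention regimes.

\begin{corollary}\label{cor:polytope}
Let $\C$ be any polytope, and let utilities be continuous and quasi-concave.
\begin{enumerate}
\item Some weakly efficient assignment has no envy between interchangeable agents.
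\item If utilities are regular, some efficient assignment has no envy between interchangeable agents.
\item If utilities are semi-strictly quasi-concave and $\ep>0$, some efficient $x$ has $u_i(x_j)\le u_i(x_i)+\ep$ for all interchangeable $i$ and $j$.
\end{enumerate}
\end{corollary}

The first statement needs neither a polytope nor finitely many objects.

\begin{corollary}\label{cor:convex}
Let $Z$ be a convex subset of a Hausdorff topological vector space, let $\C\subseteq Z^I$ be nonempty, compact and convex, and let utilities be continuous and quasi-concave. Then some weakly efficient assignment has no envy between interchangeable agents.
\end{corollary}

\begin{proof}
Consider the nonempty finite sets $A\subseteq\C$ that are closed under swaps of interchangeable agents, directed by inclusion. Apply Corollary~\ref{cor:polytope} to $\co(A)$, with the convex hull of the bundles appearing in $A$ as the consumption space, and call the result $x^A$. A subnet converges to some $x\in\C$, which inherits the absence of envy. If everyone strictly preferred $y\in\C$ to $x$, then far along the subnet $y$ would lie in $A$ and everyone would strictly prefer it to $x^A$. This is a contradiction.
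\end{proof}

\section{Applications}

\subsection{A single regime}\label{sec:single}
We first derive Theorem~1 of EMZ. They take $Z=\R^L_+$ and strictly increasing utilities. They describe $\lcs(\C)=\{x\ge0:x\le x'\text{ for some }x'\in\C\}$ by inequalities $(a,b)$ with $a\geq0$. Those with $b=0$ forbid some objects to some agents. These and the individual constraints define sets $\X_i\subseteq\R^L_+$, and the remaining inequalities $\Omega^*$ are priced. An equilibrium is an assignment in $\C$, with prices that vanish on slack constraints, such that $x_i$ is optimal in $\{\xi\in\X_i:\pi_i\cdot\xi\le1\}$.

Choose $B$ above every coordinate of every point of $\C$. The sets $\X_i\cap[0,B]^L$, the identity maps and $\Omega^*$ form a decomposition of $\lcs(\C)$ with one regime. For $\omega$, give each agent a small amount of each object that she is allowed. Here $\gamma_i(\xi)=\pi_i\cdot\xi$. Let $x$ be the equilibrium assignment from Theorem~\ref{thm:main}. Two points remain to be checked.

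First, the bound $B$ is irrelevant. Suppose that $\xi\in\X_i$ is affordable and better than $x_i$. So is $\tau\xi$ for $\tau<1$ close to $1$. A mixture of $x_i$ with a little of $\tau\xi$ is at least as good as $x_i$, costs less than $1$, and strictly satisfies the bound $B$ and the individual constraints with $b>0$. Adding a little of an allowed object contradicts the optimality of $x_i$.

Second, $x\in\C$, by the argument of EMZ. Otherwise $x\le x'\in\C$ with $x_{i,l}<x'_{i,l}$ for some $i$ and $l$. Every priced constraint with $a_{i,l}>0$ is then slack at $x$. So $i$ could raise $x_{i,l}$ at no cost, a contradiction.

One regime also handles undesirable objects. Let each agent receive a lottery over objects, one of which may be an outside option, and impose consistent floors and ceilings on the total use of sets of objects. Delete the objects that no feasible assignment uses. Let $\X_i$ be the simplex over the rest, and price both the floors and the ceilings. Averaging over feasible assignments and over agents gives $\omega$. Theorem~\ref{thm:main} yields an efficient and envy-free equilibrium for all continuous semi-strictly quasi-concave utilities, however agents rank the outside option.

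\subsection{Combinatorial assignment}\label{sec:combinatorial}
Let the objects be packages of items, and let $\C$ be the convex hull of the deterministic assignments that respect the supply of each item. All agents are interchangeable. In Proposition~\ref{prop:canonical}, a regime is an unordered feasible list of $N$ packages, and agents buy probability shares of ``package $k$ if list $s$ is drawn.'' Every equilibrium is envy-free, and with regular utilities some equilibrium is efficient.

The next example shows that symmetry alone does not make the EMZ equilibrium fair.

\begin{example}\label{ex:room}
Two agents have one room. The objects are the whole room $w$ and a half room $h$, and the deterministic assignments are $(w,\emptyset)$, $(\emptyset,w)$ and $(h,h)$. Utilities are $u_1=3x_{1,w}+x_{1,h}$ and $u_2=x_{2,w}+x_{2,h}$. Apart from nonnegativity, $\lcs(\C)$ has the two facets
\[
x_{1,w}+x_{2,w}+x_{i,h}\le1,\qquad i=1,2.
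\]
Let $p_1$ and $p_2$ be their prices in an EMZ equilibrium. Then $w$ costs $p_1+p_2$, and $h$ costs $p_i$ to agent $i$. Both prices are positive, or demand would be unbounded. So agent~2 buys only $h$, and feasibility gives $x_{1,h}=x_{2,h}=1/p_2$. Agent~1 buys $h$ only if $p_2\ge2p_1$. She therefore spends at most $1/2$ on $h$, and the rest on $w$. Hence agent~2 envies her.

In our market, the lottery that splits the room for sure gives $(h,h)$. This is envy-free. It is also efficient, since agent~2 attains her maximal utility and no other assignment that does so is as good for agent~1.
\end{example}

There may be exponentially many regimes, but few of them need to be used.

\begin{proposition}\label{prop:support}
If utilities are semi-strictly quasi-concave, every equilibrium assignment arises in an equilibrium whose lottery uses at most $N(L+1)+1$ regimes.
\end{proposition}

\begin{proof}
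Let $(\la,z,p)$ be an equilibrium with assignment $x$. We may set $p^s=0$ when $\la_s=0$, since claims in such regimes do not affect bundles and free ones are available. Let $e_i^s$ be the $s$th term of $\gamma_i(z_i)$. Apply Carath\'eodory's theorem to the points $(g_i^s(z_i^s),e_i^s/\la_s)_{i\in I}\in\R^{N(L+1)}$, for $\la_s>0$. It gives a lottery $\la'$ on at most $N(L+1)+1$ of them with the same mean as $\la$. Write $\la'_s=\kappa_s\la_s$, with $\kappa_s=0$ if $\la_s=0$, and let $p'^s=\kappa_sp^s$. Under $(\la',p')$, each plan $z_i$ has the same cost and delivers the same bundle as before.

Suppose that $i$ can now afford a plan $\zeta$ that delivers a better bundle $x_i'$. For small $\ep>0$, consider the plan $(z_i^s+\ep\kappa_s(\zeta^s-z_i^s))_{s\in S}$ in the original market. It costs at most $(1-\ep)\gamma_i(z_i)+\ep\le1$ and delivers $(1-\ep)x_i+\ep x_i'$. By \eqref{eq:mix}, this contradicts the optimality of $z_i$.
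\end{proof}

\section{Limits of the main theorem}\label{sec:limits}

\subsection{Efficiency} Regularity cannot be weakened to concavity in Corollary~\ref{cor:polytope}, even for one agent.

\begin{theorem}\label{thm:impossible}
There is a problem with three interchangeable agents, a polytope $\C$, and concave, continuously differentiable utilities, two of them regular, in which no efficient assignment is envy-free. There is also a problem with three interchangeable agents, a polytope $\C$, and continuous, concave, strictly increasing utilities on $\R^4_+$ in which the same conclusion holds.
\end{theorem}

The proof is in Section~\ref{sec:proofimpossible}. By Theorem~\ref{thm:main}, three is the smallest possible number of agents. The obstacle has nothing to do with markets, as it rules out every assignment. We do not claim that regularity is necessary problem by problem.

\subsection{Fairness} One might hope to rule out $i$'s envy of $j$ whenever their swap is feasible at the chosen assignment, whether or not the two are interchangeable. \citet{EMZb} caution that such a requirement may conflict with efficiency and individual rationality. It already conflicts with weak efficiency.

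\begin{proposition}\label{prop:swap}
There is a problem with three agents, a polytope $\C$ and linear utilities in which, at every weakly efficient $x$, some agent $i$ envies an agent $j$ with $x_{i\leftrightarrow j}\in\C$.
\end{proposition}

\begin{proof}
Index agents modulo 3. A bundle is a pair $(\theta,\xi)\in\Delta(I)\times\Delta(I)$, and
\[
u_i(\theta,\xi)=\theta_i+\tfrac1{10}\xi_{i+1}-\xi_{i-1}.
\]
Let $x(\theta)$ give each agent $k$ the bundle $(\theta,e_k)$, where $e_k$ is the $k$th unit vector. Let $\C$ be the convex hull of all the $x(\theta)$ and of all the swaps $x(\theta)_{i\leftrightarrow i+1}$ with $\theta_{i+1}\ge1/3$.

Such a swap gives agents $i$, $i+1$ and $i+2$ the utilities $\theta_i+1/10$, $\theta_{i+1}-1$ and $\theta_{i+2}$. All three strictly prefer $x(\theta')$, where $\theta'$ moves mass $1/6$ from coordinate $i+1$ to each other coordinate. By linearity, every weakly efficient assignment is therefore of the form $x(\theta)$. Choose $i$ with $\theta_{i+1}\ge1/3$. Then $i$ envies $i+1$, and their swap is feasible.
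\end{proof}

\subsection{Endowments} EMZ also obtain approximate individual rationality when agents have endowments. This cannot be combined with our fairness guarantee, even when endowments are equal. Take two agents and the deterministic assignments $(a,b)$, $(b,a)$ and $(c,c)$, the last being the endowment. The utilities of $a,b,c$ are $1,2,0$ for agent~1 and $-10,1,0$ for agent~2. Weak efficiency puts no weight on $(c,c)$, and envy-freeness puts equal weights on the other two. Agent~2 then gets $-9/2$.

\section{Related Literature}\label{sec:lit}

Pseudo-markets and the selection of the cheapest optimal bundle are due to HZ. Pricing constraints is due to EMZ, and Lemma~\ref{lem:demand} below adapts their treatment of demand. \citet{MC} is the standard reference for equilibrium with satiation.

\citet{CT} prove that an efficient and envy-free lottery exists over any finite set of allocations that is closed under swaps. This is the second statement of Corollary~\ref{cor:polytope} for expected utility, with all agents interchangeable. \citet{EMZb} use the notion that we call interchangeability, and obtain weak efficiency for concave utilities. They also handle participation constraints, which we do not. \citet{Vak} obtains weak efficiency for concave utilities over lotteries on a compact metric space. Corollary~\ref{cor:convex} extends her existence theorem to quasi-concave utilities, for which weighted sums need not trace out the Pareto frontier.

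\citet{EEV} treat a lottery over allocations as a public good. Under expected utility, they support an efficient and envy-free lottery as a Lindahl equilibrium by means of a second welfare theorem, and they study incentives in large markets. They also report independent work by Citanna and Tvede on fair net trades. In a Lindahl equilibrium, fairness comes from the choice of the allocation to be supported. In our market it comes from a common budget set, and Lindahl prices appear only in the proof.

\citet{BBR} extend HZ to preferences that need not be transitive, and obtain weak efficiency. Remark~\ref{rem:intransitive} carries this result over to arbitrary polytopes. They also give a three-agent HZ problem with no efficient and envy-free assignment. Their example depends on an intransitive preference, while ours has concave utilities and depends on the constraints.

Several older ideas enter our construction. A collective decision followed by a market for private goods is the public competitive equilibrium of \citet{Foley}; see \citet{Dia} on envy-freeness with public goods. There, efficiency rests on desirable private goods, while our agents may be satiated given the lottery. The description of a convex hull by scaled copies of its pieces is that of \citet{Balas}. \citet{FGL} let a seller package goods before pricing them, in a model with money. Finally, Theorem~\ref{thm:impossible} exploits the classical fact that a limit of efficient points of a convex set need not be efficient; see \citet{ABB}.

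\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

The third statement is immediate. If $i$ and $j$ are of equal type, then $j$'s plan is available to $i$, at the same cost, and delivers the same bundle.

For the other two, we use an auxiliary market in which agents also pay personalized prices for the lottery. Their incomes adjust, up to a cap $M$, until each spends exactly $1$ on claims. We then let $M$ grow.

\subsection{The auxiliary market}
Choose coordinates on the affine hull of each $\X_i^s$, with origin $\omega_i^s$. This changes neither the slack of any constraint nor the cost of any plan. So we may assume that $\X_i^s$ has $0$ in its interior, in a space that may have dimension zero. Let $K^s$ be the polyhedron defined by $\Omega^s$ in the product of these spaces. Then $0\in K^s$. Let $Q^s$ be a box with $\prod_i\X_i^s$ in its interior.

Write $[\la,\zeta]=(\la_s,\la_s\zeta^s)_{s\in S}$, and define
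\begin{align*}
Y_i&=\{[\la,\zeta]:\la\in\Delta(S),\ \zeta^s\in\X_i^s\text{ for all }s\},\\
J&=\{([\la,z_i])_{i\in I}:\la\in\Delta(S),\ z^s\in K^s\cap Q^s\text{ for all }s\}.
\end{align*}
Each of these sets is the convex hull of the polytopes obtained from degenerate lotteries, so it is a polytope. The polytope $F=J\cap\prod_iY_i$ consists of the points $([\la,z_i])_{i\in I}$ with $z^s\in F^s$ for all $s$. The formula $G_i([\la,\zeta])=x_i(\la,\zeta)$ defines an affine map on $Y_i$, and $G=(G_i)_{i\in I}$ maps $F$ onto $\C$. Let $U_i=u_i\circ G_i$. It inherits continuity and (semi-strict) quasi-concavity from $u_i$.

Auxiliary prices for $i$ are vectors $q_i=(t_i^s,q_i^s)_{s\in S}$ in the subspace $H_i$ defined by $\sum_st_i^s=0$. Thus
\[
q_i\cdot[\la,\zeta]=\sum_s\la_s(t_i^s+q_i^s\cdot\zeta^s).
\]
Let $H=\prod_iH_i$ and $\mu_i(q_i)=\min_{y_i\in Y_i}q_i\cdot y_i$. Let $o_i=[\bar\la,0]$, where $\bar\la$ is uniform, and note that $o\in J$. Choose $\rho>0$ so that each $\X_i^s$ contains the ball of radius $\rho$ around $0$, and each $Y_i$ contains $o_i+h$ for all $h\in H_i$ with $\|h\|\le\rho$. Then
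\begin{equation}\label{eq:interior}
q_i\cdot o_i\ge\mu_i(q_i)+\rho\|q_i\|.
\end{equation}

For $y_i=[\la,\zeta]\in Y_i$, define $i$'s \df{spending on claims} by
\[
e_i(q_i,y_i)=\sum_s\la_s\Big(q_i^s\cdot\zeta^s-\min_{\xi\in\X_i^s}q_i^s\cdot\xi\Big).
\]
This is a continuous function of $(q_i,y_i)$. It is the difference between the cost of $y_i$ and the cost of the cheapest point of $Y_i$ with the same lottery, so
\begin{equation}\label{eq:spending}
e_i(q_i,y_i)\le q_i\cdot y_i-\mu_i(q_i).
\end{equation}

For an income $m_i\ge1$, let
\[
B_i(q_i,m_i)=\{y_i\in Y_i:q_i\cdot y_i\le\mu_i(q_i)+m_i\}.
\]
Let $d_i(q_i,m_i)$ be the set of maximizers of $U_i$ on this set, and let $\underline d_i(q_i,m_i)$ be the set of its cheapest elements. Put $D_i=\underline d_i$ if all utilities are semi-strictly quasi-concave, and $D_i=d_i$ otherwise. If $y_i\in D_i(q_i,m_i)$ and $w\in Y_i$, then
\begin{equation}\label{eq:strict}
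U_i(w)>U_i(y_i)\quad\Longrightarrow\quad q_i\cdot w>\mu_i(q_i)+m_i\ge q_i\cdot y_i.
\end{equation}
When $D_i=\underline d_i$ we also have
\begin{equation}\label{eq:weak}
U_i(w)\ge U_i(y_i)\quad\Longrightarrow\quad q_i\cdot w\ge q_i\cdot y_i.
\end{equation}

\begin{lemma}\label{lem:demand}
$D_i$ has nonempty convex values and a closed graph.
\end{lemma}

\begin{proof}
The values are clearly nonempty and convex. Since $m_i\ge1$, some point satisfies the budget inequality strictly, so $B_i$ is continuous. By the maximum theorem, $d_i$ has a closed graph.

Now let $U_i$ be semi-strictly quasi-concave, and drop the index $i$ on points and prices. Let $(q^n,m^n,y^n)\to(q,m,y)$ with $y^n\in\underline d_i(q^n,m^n)$. Then $y\in d_i(q,m)$. Suppose that some $y'\in d_i(q,m)$ has $q\cdot y'<q\cdot y$. Then $y'$ satisfies the budget inequality strictly. It must maximize $U_i$ on all of $Y_i$, for otherwise a small step toward a better point would be affordable and, by \eqref{eq:mix}, better. For large $n$, therefore, $y'$ belongs to $d_i(q^n,m^n)$ and is cheaper than $y^n$. This is a contradiction.
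\end{proof}

\begin{lemma}\label{lem:fixed}
For each $M\ge1$ there are $q\in H$, $m\in[1,M]^I$ and $y\in F$ such that
\begin{enumerate}
\item $y_i\in D_i(q_i,m_i)$ for all $i$;
\item $q\cdot y\ge q\cdot v$ for all $v\in J$;
\item $e_i(q_i,y_i)\le1$ for all $i$, and $m_i=M$ if the inequality is strict.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $R>NM/\rho$, and let $\mathcal P$ be the closed ball of radius $R$ in $H$. Map $(q,m,y,v)\in\mathcal P\times[1,M]^I\times\prod_iY_i\times J$ to the set of $(q',m',y',v')$ with
\begin{align*}
q'&\in\argmax_{\tilde q\in\mathcal P}\ \tilde q\cdot(y-v),&
m'_i&\in\argmax_{\tilde m\in[1,M]}\ \tilde m\,(1-e_i(q_i,y_i)),\\
y'_i&\in D_i(q_i,m_i),&
v'&\in\argmax_{\tilde v\in J}\ q\cdot\tilde v.
\end{align*}
By Lemma~\ref{lem:demand} and Kakutani's theorem, there is a fixed point $(q,m,y,v)$.

Note that $y-v\in H$. If $y\ne v$, then $\|q\|=R$ and $q\cdot y>q\cdot v$. By \eqref{eq:interior} and the budget constraints,
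\[
q\cdot y>q\cdot v\ge q\cdot o\ge\sum_i\mu_i(q_i)+\rho R>\sum_i\mu_i(q_i)+NM\ge q\cdot y,
\]
which is absurd. So $y=v\in F$, and the first two properties hold.

If $e_i(q_i,y_i)<1$, then $m_i=M$. If $e_i(q_i,y_i)>1$, then $m_i=1$, and \eqref{eq:spending} contradicts $i$'s budget constraint.
\end{proof}

Take $(q,m,y)$ from Lemma~\ref{lem:fixed}. Write $y_i=[\la,z_i]$ with $z^s\in F^s$ for all $s$. Set $\pi_i^s=\la_sq_i^s$, and define $\gamma_i$ from these vectors by the formula of Section~\ref{sec:model}. Then $\gamma_i(z_i)=e_i(q_i,y_i)\le1$, and for every plan $\zeta$,
\begin{equation}\label{eq:costs}
q_i\cdot[\la,\zeta]-q_i\cdot y_i=\gamma_i(\zeta)-\gamma_i(z_i).
\end{equation}

\begin{lemma}\label{lem:approx}
These objects have the following properties.
\begin{enumerate}
\item $G(y)$ is weakly efficient. It is efficient if utilities are semi-strictly quasi-concave.
\item For each $s$, $z^s$ maximizes the linear function $\pi^s=(\pi^s_i)_{i\in I}$ on $K^s$.
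\item $\sum_{i,s}\|\pi_i^s\|\le N/\rho$.
\item If $\gamma_i(\zeta)\le1$, then $B_i(q_i,m_i)$ contains a point within distance $\diam(Y_i)/(M+1)$ of $[\la,\zeta]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) An improvement of the relevant kind would be $G(y')$ for some $y'\in F$. By \eqref{eq:strict} and, in the second case, \eqref{eq:weak}, we would have $q\cdot y'>q\cdot y$. This contradicts Lemma~\ref{lem:fixed}.

(2) If $\la_s=0$, then $\pi^s=0$. Otherwise, replacing $z^s$ by another point of $K^s\cap Q^s$ gives a point of $J$, so $z^s$ maximizes $\pi^s$ on $K^s\cap Q^s$. As $z^s$ is interior to $Q^s$, it maximizes $\pi^s$ on $K^s$.

(3) Since $0\in K^s$, we have $\pi^s\cdot z^s\ge0$. Hence
\[
\rho\sum_{i,s}\|\pi_i^s\|\le-\sum_{i,s}\min_{\xi\in\X_i^s}\pi_i^s\cdot\xi\le\sum_i\gamma_i(z_i)\le N.
\]

(4) If $\gamma_i(z_i)=1$, then \eqref{eq:costs} shows that $[\la,\zeta]$ itself is in the budget set. Otherwise $m_i=M$, and \eqref{eq:costs} gives $q_i\cdot[\la,\zeta]\le\mu_i(q_i)+M+1$. Mix $[\la,\zeta]$ with a cheapest point of $Y_i$, putting weight $1/(M+1)$ on the latter. The mixture is in the budget set.
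\end{proof}

\subsection{Existence}
Let a superscript $n$ denote the objects obtained for $M=n$. By Lemma~\ref{lem:approx}, we may pass to a subsequence along which $(\la^n,z^n,\pi^n)$ converges to some $(\la,z,\pi)$. From now on, unmarked symbols refer to this limit. Let $y_i=[\la,z_i]$ and $x=G(y)$, so that $y^n\to y$.

Each $z^s$ belongs to $F^s$ and maximizes $\pi^s$ on $K^s$. By linear programming duality, $\pi^s$ is a nonnegative combination of the coefficient vectors of the constraints in $\Omega^s$ that bind at $z^s$. Let $p^s$ be the weights. This gives the second and third equilibrium conditions.

We have $\gamma_i(z_i)\le1$. Let $\zeta$ be a plan with $\gamma_i(\zeta)<1$. Then $\gamma_i^n(\zeta)\le1$ for large $n$. By Lemma~\ref{lem:approx}, there are points of $B_i(q_i^n,m_i^n)$ that converge to $[\la,\zeta]$. None of them is better than the corresponding $y_i^n$, so $U_i([\la,\zeta])\le U_i(y_i)$. The same inequality holds when $\gamma_i(\zeta)=1$, as we see by mixing $\zeta$ with a plan of zero cost. Hence $(\la,z,p)$ is a pseudo-market equilibrium.

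The assignment $x$ is the limit of the assignments $x^n=G(y^n)$, which are weakly efficient. Weak efficiency passes to limits by continuity. This proves the first statement of the theorem.

\subsection{Efficiency}
Now let utilities be semi-strictly quasi-concave, so that each $x^n$ is efficient.

\medskip\noindent\emph{Case (a): satiated agents are regular.} Suppose that $x'=G(y')$ Pareto dominates $x$, where $y'\in F$. Let $\delta=y'-y$ and $w^n=y^n+\delta/2$. By \eqref{eq:poly}, $w^n\in F$ for large $n$. Lemma~\ref{lem:fixed} then gives
\begin{equation}\label{eq:sum}
\sum_iq_i^n\cdot\delta_i\le0.
\end{equation}
The prices $q^n$ may be unbounded, so we estimate each term separately.

First, suppose that $u_i(x'_i)>u_i(x_i)$. Then $w_i^n$ converges to a point strictly better than $y_i$. Since $U_i$ is uniformly continuous on $Y_i$, there is $\eta\in(0,1)$ such that, for large $n$, $(1-\eta)w_i^n+\eta v$ is strictly better than $y_i^n$ for every $v\in Y_i$. Take $v$ to be cheapest at $q_i^n$. By \eqref{eq:strict},
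\[
q_i^n\cdot w_i^n-\mu_i(q_i^n)>\frac{m_i^n}{1-\eta}\ge m_i^n+\eta\ge q_i^n\cdot y_i^n-\mu_i(q_i^n)+\eta.
\]
So $q_i^n\cdot\delta_i>2\eta$ for large $n$.

Second, suppose that $u_i$ is regular. For large $n$ there is $\ep_n>0$ with $u_i(x_i^n+\ep_n(x_i'-x_i))\ge u_i(x_i^n)$. By quasi-concavity we may take $\ep_n\le1/2$. Then $y_i^n+\ep_n\delta_i$ lies in $Y_i$ and is at least as good as $y_i^n$. By \eqref{eq:weak}, $q_i^n\cdot\delta_i\ge0$.

Third, suppose that $i$ is not satiated. Take a plan $\zeta$ with $U_i([\la,\zeta])>U_i(y_i)$, and let $v^n=[\la^n,\zeta]$. By \eqref{eq:costs} and the bound on $\pi^n$, there is a constant $\Gamma$ with $q_i^n\cdot(v^n-y_i^n)\le\Gamma$ for all $n$. Fix $\eta\in(0,1)$. Since $U_i(y_i+\delta_i/2)\ge U_i(y_i)$, \eqref{eq:mix} shows that $(1-\eta)w_i^n+\eta v^n$ converges to a point strictly better than $y_i$. For large $n$ it is strictly better than $y_i^n$, and \eqref{eq:strict} gives
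\[
\tfrac12(1-\eta)\,q_i^n\cdot\delta_i+\eta\Gamma>0.
\]
As $\eta$ is arbitrary, $\liminf_n q_i^n\cdot\delta_i\ge0$.

Every agent is covered by the second or third estimate, and some agent by the first. This contradicts \eqref{eq:sum}.

\medskip\noindent\emph{Case (b): one regime.} Here we use Lemma~\ref{lem:fixed} with $M=1$ and take no limit. The lottery is trivial, so $B_i(q_i,1)$ is exactly the set of plans that cost at most $1$. By Lemma~\ref{lem:approx} and duality, we have an equilibrium with an efficient assignment.

\medskip\noindent\emph{Case (c): two agents.} Suppose that $x'\in\C$ has $u_1(x_1')>u_1(x_1)$ and $u_2(x_2')\ge u_2(x_2)$. For large $n$ we have $u_1(x_1')>u_1(x_1^n)$. Since $x^n$ is efficient, $u_2(x_2^n)>u_2(x_2')$. Fix such an $n$. By continuity and \eqref{eq:mix}, both agents strictly prefer $(1-\eta)x'+\eta x^n$ to $x$ for small $\eta>0$. This contradicts weak efficiency, and completes the proof. \qed

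\begin{remark}\label{rem:intransitive}
The first and third statements do not need utility functions. It suffices that each strict preference be irreflexive, with an open graph and convex strict upper contour sets. Optimality then means that no affordable plan is strictly preferred.

In Lemma~\ref{lem:fixed}, replace Kakutani's theorem by that of \citet{SS}. It concerns finitely many players with nonempty compact convex choice sets in Euclidean spaces, continuous constraint correspondences with nonempty compact convex values, and preference correspondences with open graphs. If no choice lies in the convex hull of the choices preferred to it, there is a profile at which each player's choice is maximal in her constraint set. Apply it with one player for each of $q$, $v$, $m_i$ and $y_i$. The rest of the existence argument uses only \eqref{eq:strict} and the openness of the graph.
\end{remark}

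\section{Proof of Theorem \ref{thm:impossible}}\label{sec:proofimpossible}

A bundle is a triple $(t,r,z)$ in $Z=[-1,1]\times[0,\frac1{100}]\times[-1,1]$. An assignment is feasible if all three agents have the same $(t,r)$ and $z_1+z_2+z_3=0$. So $\C$ is a polytope and all agents are interchangeable. Let
\begin{align*}
u_1(t,r,z)&=t-\frac{t^2}{10+z-4r}-\frac12\big(\max\{r-z,0\}\big)^2,\\
u_2(t,r,z)&=-t-\frac{t^2}{10+z-r}-(r-z)^2,\\
u_3(t,r,z)&=z+3r.
\end{align*}
These functions are continuously differentiable. They are concave because $(t,a)\mapsto t^2/a$ is convex for $a>0$. The function $u_2$ is a strictly concave function of $(t,r-z)$, and $u_3$ is linear. Both are regular by Lemma~\ref{lem:regular}.

\begin{lemma}\label{lem:equal}
Every envy-free assignment has $z_1=z_2=z_3=0$.
\end{lemma}

\begin{proof}
Suppose not. Since agent~3 envies no one, $z_3$ is the largest of the three numbers, so $z_3>0$. The function $u_1$ is nondecreasing in $z$, and strictly increasing for $z\le0$. Since agent~1 does not envy agent~3, $z_1\ge0$. Thus $z_2=-z_1-z_3<-z_1\le z_1$, and
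\[
|r-z_1|\le r+z_1<r-z_2.
\]
The term $-t^2/(10+z-r)$ is nondecreasing in $z$. So agent~2 envies agent~1, a contradiction.
\end{proof}

\begin{lemma}\label{lem:dominated}
No assignment with $z_1=z_2=z_3=0$ is efficient.
\end{lemma}

\begin{proof}
If $(t,r)=(0,0)$, all utilities are zero. Keep $t=0$, and set $r=z_1=z_2=1/100$ and $z_3=-2/100$. Agents 1 and 2 still get zero, and agent~3 gets $1/100$.

Now let $(t,r)\ne(0,0)$. Put $\alpha=t/(10-4r)$ and $\beta=t/(10-r)$, so $|\beta|\le|\alpha|$. The partial derivatives at $(t,r,0)$ are as follows.
\[
\begin{array}{c|ccc}
 &\partial_t&\partial_r&\partial_z\\\hline
u_1&1-2\alpha&-4\alpha^2-r&\alpha^2+r\\
u_2&-1-2\beta&-\beta^2-2r&\beta^2+2r\\
u_3&0&3&1
\end{array}
\]
The last column is positive. Let $V_i=(\partial_tu_i,\partial_ru_i)/\partial_zu_i$, and let $V=V_1+V_2+V_3$. Its coordinates are
\[
V^t=\frac{1-2\alpha}{\alpha^2+r}-\frac{1+2\beta}{\beta^2+2r},\qquad
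V^r=\frac{r-2\alpha^2}{\alpha^2+r}.
\]
Suppose that $(t,r)$ can be moved in a direction $\delta$ with $V\cdot\delta>0$. Change each $z_i$ at the rate $\frac13V\cdot\delta-V_i\cdot\delta$. These rates sum to zero, and $u_i$ grows at the rate $\frac13(V\cdot\delta)\,\partial_zu_i>0$. So a small step makes everyone strictly better off. It remains to find $\delta$.
\begin{itemize}
\item If $r=0$, then $\alpha=\beta\ne0$ and $V^t=-4/\alpha$. Move $t$ toward zero.
\item If $0<r<2\alpha^2$, then $V^r<0$. Lower $r$.
\item If $r>0$ and $r\ge2\alpha^2$, then $\alpha^2\le1/200$. So $|\beta|\le|\alpha|<1/14$ and $|t|<1$. Moreover,
\[
V^t>\frac{6/7}{3r/2}-\frac{8/7}{2r}=0.
\]
Raise $t$.\qedhere
\end{itemize}
\end{proof}

Lemmas \ref{lem:equal} and \ref{lem:dominated} prove the first statement of the theorem. For the second, identify $(t,r,z)$ with $(t+1,\,r,\,z+1,\,3-t-r-z)$. This maps $Z$ onto a polytope $D\subseteq\R^4_+$ on which the coordinates sum to $5$. Let $\Lambda$ be a Lipschitz constant for the three utilities on $D$, and define
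\[
\tilde u_i(x)=\max_{w\in D}\big(u_i(w)-\Lambda\|x-w\|\big)+(\Lambda+1)\sum_{l=1}^4x_l.
\]
The first term is concave and $\Lambda$-Lipschitz on $\R^4$, and it equals $u_i$ on $D$. So $\tilde u_i$ is continuous, concave and strictly increasing, and on $D$ it differs from $u_i$ by a constant. The efficient assignments and the envy-free assignments are therefore unchanged. \qed

\end{document}
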